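\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}

\title{Components of moduli spaces of spin curves\\ with the smallest possible dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\mathcal{S}^r_g$ be the locus of spin curves $[C,L]$ of genus $g$ for which $h^0(L)$ is at least $r+1$ and has the parity of $r+1$. We show that, for $\eta>0$, $r$ large and $g\geq r^{3/2+\eta}$, this locus has a component of dimension $\max\{0,\,3g-3-\binom{r+1}{2}\}$, with the possible exception of one value of $g$ when $r\equiv 4 \pmod 6$. Thus there is a component of the expected codimension whenever the expected dimension is nonnegative, and an isolated point in the rest of the range. Both statements follow from the construction of theta characteristics whose Gaussian map has maximal rank.
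\end{abstract}

\section{Introduction}

Denote by $\mathcal{S}_g$ the moduli space of pairs $[C,L]$ formed by a smooth complex curve of genus $g$ and a theta characteristic on it, and put
$$\mathcal{S}^r_g=\{[C,L]\in\mathcal{S}_g : h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \ (\mathrm{mod}\ 2)\},\qquad \delta=3g-3-\binom{r+1}{2}.$$
By a theorem of Harris \cite{HA}, no component of $\mathcal{S}^r_g$ has dimension less than $\delta$. A component of dimension $\delta$ is said to have the \emph{expected codimension}.

For small $r$ such components were found by Teixidor i Bigas \cite{TEI} and Farkas \cite{FA}. Farkas conjectured that they exist for all $g\geq\binom{r+2}{2}$. This was proved by Benzo \cite{BE}, and again by Haburcak and Teixidor i Bigas \cite{HT}. In \cite{BE2} Benzo lowered the bound to $g\geq\lfloor (r^2+10r+1)/4\rfloor$ and asked for all pairs $(r,g)$ admitting such a component. These pairs must lie on or above the parabola $g=r(r+1)/6+1$.

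The question does not end at the parabola. The locus $\mathcal{S}^r_g$ is nonempty for all $g\geq 2r+1$, and the smallest dimension that a component can have is $\max\{0,\delta\}$. This value is attained at any point with $h^0(L)=r+1$ where the Gaussian map
$$\Psi_L:\wedge^2H^0(L)\to H^0(\omega_C^2),\qquad s\wedge t\mapsto s\,dt-t\,ds,$$
has maximal rank. We produce such points on both sides of the parabola, down to a genus of order less than $r^2$.

\begin{teo}\label{main}
For every $\eta>0$ there is an integer $r_0$ with the following property. Let $r\geq r_0$ and $g\geq r^{3/2+\eta}$; if $r$ is even, assume $\delta\neq-1$. Then there is a smooth spin curve $[C,L]$ of genus $g$ with $h^0(L)=r+1$ such that $\Psi_L$ has maximal rank.
\end{teo}

\begin{cor}\label{cor}
Under the same assumptions, $\mathcal{S}^r_g$ has a generically reduced component of codimension $\binom{r+1}{2}$ if $g\geq r(r+1)/6+1$, and a reduced isolated point if $g\leq r(r+1)/6+1$.
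\end{cor}

The excluded value of $g$ occurs only for $r\equiv4\pmod 6$. We do not know whether it is a true exception, nor whether the exponent $3/2$ can be lowered. We do not compute $r_0$.

The curve $C$ is obtained by sewing $r+1$ elliptic curves, each carrying one section, to many projective lines. The sections survive when a skew matrix vanishes. Most of its entries are cancelled by small handles, three entries for each handle. The other entries are used to fix all remaining parameters. We solve the leading equations modulo a large prime $p$, in such a way that they have no nearby solution in characteristic zero. The solution of the full equations given by Hensel's lemma then cannot be a nodal curve. Below the parabola there are more equations than unknowns, and we make the surplus vanish by means of an involution of $C$ which acts on $L$ with order four.

The sewing formula is a $p$-adic variant of the one for Szeg\H{o} kernels of Tuite and Zuevsky \cite{TZ}. The estimate on random subset sums goes back to Erd\H{o}s and R\'enyi \cite{ER}. Conditions that can be met modulo $p$ but not in characteristic zero are familiar from Mn\"ev-type constructions such as \cite{VA}.

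\section{Preliminary results}

\begin{fact}[Nagaraj \cite{NAG}]\label{nag}
The first order deformations of a smooth spin curve $[C,L]$ to which all sections of $L$ extend form the annihilator of $\mathrm{im}\,\Psi_L$ in $H^1(T_C)$.
\end{fact}

If $h^0(L)=r+1$, this is the tangent space to $\mathcal{S}^r_g$. Together with Harris' bound, it shows that Theorem \ref{main} implies Corollary \ref{cor}.

Let $p\geq5$ be a prime and let $W\subset\C_p$ be the ring of Witt vectors of $\overline{\F}_p$. The fields $\C_p$ and $\C$ are isomorphic, so we may construct our curves over $\C_p$. We use the fact that smooth proper rigid curves, their line bundles and their first order deformations are algebraic, with the same cohomology (see \cite{FP}).

Let $Y$ be a disjoint union, over $W$, of projective lines and of $n$ elliptic curves $E_a:y^2=x^3+\alpha_ax+\beta_a$ with good reduction. Let $\theta$ be the theta characteristic which is $\mathcal{O}(-1)$ on the lines and is generated by $e_a=\sqrt{dx/2y}$ on $E_a$. The $e_a$ form a basis of $V=H^0(Y_{\C_p},\theta)$. Consider the skew kernel on $Y\times Y$ given by
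$$\frac{\sqrt{dz}\sqrt{dz'}}{z-z'}\ \text{ on a line},\qquad Z(P,Q)\,e_a(P)e_a(Q)\ \text{ on }E_a,\qquad Z(P,Q)=\frac{y_P+y_Q}{x_P-x_Q},$$
and by zero between different components. Its only poles are simple ones, along the diagonal (with residue $1$) and at the origins of the $E_a$.

Choose finitely many points $h\in Y(W)$ which modulo $p$ are distinct and are not $2$-torsion points. As local coordinate $w_h$ take $z-z(h)$, or $-1/z$ at $\infty$, or $(x-x(h))/2y(h)$. Accordingly let $\sqrt{dw_h}$ be $\sqrt{dz}$, $\sqrt{dz}/z$ or $(y/y(h))^{1/2}e_a$. Match the points in pairs $\{h,h'\}$, called \emph{nodes}, and choose $s_h=-s_{h'}\in\C_p$ with $0<|s_h|<1$. Remove the discs $|w_h|\leq|s_h|^2$ and glue the annuli $|s_h|^2<|w_h|<1$ by
$$w_hw_{h'}=-s_h^2,\qquad \sqrt{dw_{h'}}=\frac{s_h}{w_h}\sqrt{dw_h}.$$
If the dual graph is connected, the result is a smooth spin curve $[C,L]$.

We use matrices indexed by pairs $(h,k)$ with $k\geq0$. Let $\ev(v)_{h,k}$ be the coefficient of $w_h^k\sqrt{dw_h}$ in $v\in V$. Let $S$ be the matrix of Taylor coefficients of the kernel at pairs of chosen points, the polar part being removed when the two points coincide. Let $J$ have the entries $J_{(h,k),(h',k)}=(-1)^ks_h^{2k+1}$ and no others. Both $\ev$ and $S$ are integral, and both $S$ and $J$ are skew. Hence
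\begin{equation}\label{A}
A=\ev^{t}\,(J+JSJ+JSJSJ+\cdots)\,\ev
\end{equation}
converges to a skew $n\times n$ matrix.

\begin{prop}\label{sew}
One has $H^0(C,L)\cong\ker A$. If the data depend analytically on parameters, then at any point where $A=0$ one has $h^0(L)=n$ and $\mathrm{rk}\,\Psi_L\geq\mathrm{rk}\,dA$.
\end{prop}

\begin{proof}
Expand a section of $\theta$ on the complement of the removed discs as $\sum_{k\geq0}(a_{h,k}w_h^{-k-1}+b_{h,k}w_h^k)\sqrt{dw_h}$. Then $a_{h,k}\to0$. The $k$-th Taylor coefficient at $h$ of the kernel, in its second variable, is a section with polar part $w_h^{-k-1}$ at $h$. Its only other possible pole is a simple one at an origin, with residue given up to sign by $\ev$.

Subtract from the given section the combination of these sections with coefficients $a_{h,k}$. The difference extends over the discs. An elliptic function cannot have a single simple pole, so $\ev^ta=0$ and the difference is some $v\in V$. Thus $b=Sa+\ev(v)$. The gluing condition reads $a=Jb$. Since $\|JS\|<1$, it is equivalent to $a=(1-JS)^{-1}J\,\ev(v)$, and then $\ev^ta=Av$. Conversely, if $Av=0$, this $a$ satisfies $|a_{h,k}|=O(|s_h|^{2k})$ and defines a section of $L$.

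The same argument applies over the dual numbers. So, if $A=0$, the kernel of $dA$ consists of the directions in which all sections extend. By Fact \ref{nag} its codimension is at most $\mathrm{rk}\,\Psi_L$.
\end{proof}

Given pairs of points $(q_b^+,q_b^-)$ on an elliptic curve and weights $t_b$, put
$$\Phi(b,c)=Z(q_b^+,q_c^+)-Z(q_b^+,q_c^-)-Z(q_b^-,q_c^+)+Z(q_b^-,q_c^-),\qquad T(b,c)=t_bt_c\Phi(b,c).$$
These functions of $(\alpha,\beta,q,t)$ are unchanged by a common \emph{translation} of the points. They are also unchanged by the \emph{scaling}
$$(\alpha,\beta,x,y,t)\mapsto(\kappa^{-8}\alpha,\kappa^{-12}\beta,\kappa^{-4}x,\kappa^{-6}y,\kappa t).$$

\begin{lem}\label{ell}
There is an elliptic curve $E:y^2=x^3+\alpha_0x+\beta_0$, with $\alpha_0,\beta_0\in\Z$, such that the following holds in every sufficiently large characteristic.
\begin{itemize}
\item[(a)] At $190$ generic weighted pairs on $E$, the differentials $dT(b,c)$ with respect to $(\alpha,\beta,q,t)$ have rank $570$. Their common kernel is spanned by translation and scaling.
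\item[(b)] If $q_b^+\neq q_b^-$, then $\Phi(b,c)$ and its derivatives with respect to $q_b^+$ and $q_b^-$ are linearly independent functions of $(q_c^+,q_c^-)$.
\end{itemize}
\end{lem}

\begin{proof}
As functions of $q_c^+$, the three functions in (b) have, respectively, simple poles, a double pole at $q_b^+$, and a double pole at $q_b^-$. This proves (b).

In (a) there are $572$ variables. It suffices to show that the generic rank over $\C$ is $570$, since we can then choose $\alpha_0,\beta_0$ and reduce a nonzero minor modulo $p$. Work on $\C/(\Z+\Z\tau)$, with the points taken modulo translation, so that $570$ variables remain. In $\Phi$ we may replace $Z(u,v)$ by the Weierstrass function $\zeta(u-v)$. If the four points are distinct, Abel's theorem shows that $\Phi(b,c)=0$ if and only if $q_b^++q_b^-=q_c^++q_c^-$.

Take the $\binom{20}{2}=190$ pairs formed from the points $x_i=i\tau/20$, $i\in\Z/20$, with weights $1$. Two pairs share at most one point. So near this configuration the $T(b,c)$ define a holomorphic map to a product of projective lines. We claim that the configuration is isolated in its fibre; this gives the generic rank.

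The infinite values preserve the coincidences among the points. Hence a nearby configuration in the fibre again comes from $20$ points $x_i$. The zero values give $x_{i+1}-x_i=x_{j+1}-x_j$ whenever the four indices are distinct. So $x_i=i\tau'/20$ up to translation, where $\tau'$ is the new modulus. Number the pairs $\{x_0,x_1\},\{x_2,x_3\},\{x_4,x_5\},\{x_6,x_7\}$ from $1$ to $4$. The ratio $T(1,2)T(3,4)/T(1,3)T(2,4)$ depends only on $\tau'$. By the Fourier expansion of $\zeta$, it has order $1+1-3-3\neq0$ in $\exp(2\pi\sqrt{-1}\,\tau'/20)$. It is therefore not constant, and $\tau'=\tau$. Finally, each pair belongs to a triple of disjoint pairs with distinct sums, and the three values of $T$ on such a triple determine the weights up to sign.
\end{proof}

Call a family of elements of a finite abelian group \emph{complete} if every element of the group is the sum of a subfamily.

\begin{lem}\label{sums}
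(a) Let $f_1,\dots,f_\ell\in\F_p$ be independent and uniformly distributed. Then the family $(f_i,1)$ is complete in $\F_p\times\Z/2$ with probability at least $1-2p^2/(2^{\ell-1}-1)$.

(b) Let $(f_i)_{i\in I}$ be a family in a finite abelian group $H$, with three disjoint complete subfamilies $I_1,I_2,I_3$. Let $(\phi_i)_{i\in I}$ be a family in an abelian group $H'$, and let $h\in H$, $h'\in H'$. Suppose that $\sum_\Sigma f_i=h$ implies $\sum_\Sigma\phi_i=h'$ for all $\Sigma\subset I$. Then there is a homomorphism $\psi:H\to H'$ with $\psi(f_i)=\phi_i$ for all $i$ and $\psi(h)=h'$.
\end{lem}

\begin{proof}
(a) The sums over distinct nonempty subsets are uniform and pairwise independent. Apply Chebyshev's inequality to the number of representations of each of the $2p$ elements.

(b) Suppose that two subsets avoid the same $I_j$ and have the same $f$-sum. One subset of $I_j$ completes both to $f$-sum $h$, so they have the same $\phi$-sum. Define $\psi(x)$ as the $\phi$-sum of a subset of $I_1$ with $f$-sum $x$. A subset of $I_2$ gives the same value, and taking unions shows that $\psi$ is additive. Comparing $\{i\}$ with a subset of $I_1$ gives $\psi(f_i)=\phi_i$. Then $\psi(h)=h'$ follows.
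\end{proof}

\begin{lem}\label{tile}
Let $R,R'$ be finite sets with $|R|$ even, and let $X\subset R\times R'$. Suppose that $|R|,|R'|\geq20|X|+100$ and that $6$ divides $|R||R'|-|X|$. Then the complement of $X$ can be partitioned into product sets of sizes $2\times3$ and $3\times2$.
\end{lem}

\begin{proof}
Group the rows into pairs $\{a,\bar a\}$, called strips. Call an uncovered cell $(a,c)$ single if $(\bar a,c)$ is covered or lies in $X$. The number of single cells is even.

Fix a strip $\{a_0,\bar a_0\}$ not meeting $X$. For each row $a$ with an odd number of single cells, cover the product of $\{\bar a,\bar a_0\}$ with three untouched columns. Now every row has an even number of single cells, and there are at most $7|X|$ in all. Remove them in pairs $(a,c),(a,c')$ by covering $\{a,b,\bar b\}\times\{c,c'\}$, with an untouched strip $\{b,\bar b\}$ each time.

What is left of the $i$-th strip consists of $n_i$ full columns, and $\sum n_i\equiv0\pmod3$. Two columns common to three strips split into two $3\times2$ sets, and covering them lowers three of the $n_i$ by $2$. Doing this at most twice on the strips $i,i+1,i+2$, for $i=1,2,\dots$, makes all $n_i$ but the last four divisible by $3$. The four triples among the last four strips generate the vectors of sum zero in $(\Z/3)^4$, so these can be corrected too. Each strip is used at most $12$ times, so common columns are always available. Finally cut each strip into $2\times3$ sets.
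\end{proof}

\section{The main result}

Fix $\eta$ and let $n=r+1$ be large. Note that $\delta\equiv0$ or $2\pmod 3$. We treat two cases together.

\smallskip
\noindent\emph{Case I: $\delta\geq0$.} Put $e=j=0$ and $n_0=n$, and let $\delta_0\in\{0,2\}$ be the residue of $\delta$ modulo $3$.

\noindent\emph{Case II: $\delta<0$.} Write
\begin{equation}\label{ej}
-\delta=\binom e2+2e+j+1,\qquad e\geq 0,\quad e\equiv n\ (\mathrm{mod}\ 2),\quad 0\leq j\leq 2e+4.
\end{equation}
This is possible because $\delta\leq-3$ when $n$ is odd. Put $n_0=(n-e)/2$. We have $3g-3\leq\binom n2-\binom e2\leq2nn_0$.

\smallskip
We may assume $\eta<1$, so in both cases $n_0\geq n^{(1+\eta)/2}$. In Case II an involution $\sigma$ acts on all our objects, and each choice is understood to be accompanied by its \emph{mirror image} under $\sigma$. In Case I there are no mirror images: orbits are single elements, and everything counts as invariant.

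Let $m=2\lceil(\log n)^3\rceil$ and $\ell=\lceil(\log n)^2\rceil$. Choose a prime $p$ between $2^{\ell/4}$ and $2^{\ell/4+1}$. It exceeds any fixed power of $n$.

\subsection{The graph}

We define a graph $G$ on $n$ vertices, called \emph{terminals}. Divide $n_0$ \emph{upper} terminals into \emph{blocks} $B_1,\dots,B_k$ of sizes $m$, $m+1$ or $m+2$, all even except possibly that of $B_1$. Each block is a clique with a distinguished \emph{centre}; its other terminals are \emph{ordinary}.

In Case II add the mirror blocks $\sigma B_i$, and $e$ \emph{fixed} terminals, which satisfy $\sigma a=a$. Number each upper block cyclically as $\{x_i\}$, and join $x_i$ to $\sigma x_{i'}$ unless $i'-i\in\{0,\pm1\}$. Divide the fixed terminals into cliques of size $m$, the \emph{fixed blocks}, and one clique $F_0$ of size less than $m$. Join all of $F_0$ to all of $B_1\cup\sigma B_1$.

The remaining edges of $G$ are called \emph{links}. They are governed by an auxiliary graph $\Lambda$. Its \emph{inner} vertices are the $k$ orbits of the blocks $B_i$, with $F_0$ included in the first. Its \emph{outer} vertices are the fixed blocks and $j$ further vertices called \emph{small hubs}. The edges of $\Lambda$ are three edges from each small hub to inner vertices, together with the orbits of the following links:
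\begin{itemize}
\item a \emph{chain link} between ordinary terminals of $B_i$ and $B_{i+1}$, for each $i<k$;
\item $10m$ \emph{own links} from each upper or fixed terminal to upper ordinary terminals; two of these are called \emph{spare}, and $190$ others form the \emph{core};
\item a \emph{parent link} from each fixed terminal to an upper centre.
\end{itemize}

We require that $\Lambda$ be simple and have no cycle of length at most $6$ through at most two outer vertices. This can be achieved greedily. Each vertex sends out at most $d=30m^2$ edges, and there are at most $3n$ outer vertices. After the chain, place the edges sent out by inner vertices, letting each vertex receive at most $2d$ of them. Then place those sent out by outer vertices, letting each inner vertex receive at most $D=\lceil10dn/k\rceil$. At any moment at most half of the inner vertices are full. At most $Dd^{O(1)}=o(k)$ of them would close a forbidden cycle, by the lower bound on $n_0$.

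Call a path in $\Lambda$ \emph{short} if it has length at most $3$ and contains at most one outer vertex. By construction,
\begin{equation}\label{short}
\text{two vertices of $\Lambda$ are joined by at most one short path.}
\end{equation}
Two inner vertices joined by no short path are \emph{remote}. Each inner vertex is remote from all but $o(k)$ of the others.

A \emph{cell} is a pair of distinct terminals. The \emph{boards} are the sets of cells
$$B_i\times B_{i'},\quad B_i\times\sigma B_{i'}\quad(i<i'),\qquad B_i\times F\quad(F\text{ a fixed block}),$$
where in the first type $B_1$ is replaced by $B_1\cup F_0$. We identify a board with its mirror image. A cell is \emph{open} if it lies in a board and is not an edge. Every other cell is an edge, a pair of fixed terminals, or one of the \emph{cyclic cells} $(x_i,\sigma x_i)$, $(x_i,\sigma x_{i\pm1})$.

\subsection{The family and its equations}

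Take an elliptic curve $E_a$ for each terminal, two lines $D^\pm$ for each edge of $G$, one line for each small hub, and one more line, the \emph{main hub}. There are three kinds of nodes. Below, $\eps$ is small and $t^\pm,s',y,y'$ are units.

\emph{Legs.} For an edge $\{a,b\}$, glue $0\in D^\pm$ to a point $q^\pm_{ab}\in E_a$ and $\infty\in D^\pm$ to a point $q^\pm_{ba}\in E_b$. The parameters $s$ at these two points $q$ are $\eps t^\pm_{ab}$ and $\eps$. Put $t^\pm_{ba}=-t^\pm_{ab}$. To a point $y\in D^\pm$ associate
$$\pi(y)=e_b^*-(t^\pm_{ab}/y)\,e_a^*\in V^\vee.$$
The ratio of the two coordinates of $\pi(y)$ is the \emph{slope} of $y$. It determines $y$ on its line.

\emph{Necks.} A neck joins $y\in D^+$ to a point $z$ of a hub, with $s_y=\eps s'$. Its parameters are $z$ and the two coordinates, or \emph{weights}, of $u=s'\pi(y)$. The main hub has a neck on each edge joining an ordinary terminal to its centre, and on each parent link. A small hub has a neck on one edge between ordinary terminals in each of its three neighbouring upper blocks, and the three mirror necks.

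\emph{Handles.} A handle joins points $y,y'$ on lines of two disjoint edges, with $s_y=\eps^2s'$. Once the two lines are chosen, $(y,y',s')$ is equivalent to the $2\times2$ matrix $s'\pi(y)\otimes\pi(y')$. This is an arbitrary matrix of rank one with unit entries, and we use it as the parameter. The handles will be chosen later.

Put $\lambda=\eps^2$. Let $F_{bc}=A_{bc}/\lambda$ if $(b,c)$ is an edge, and $F_{bc}=A_{bc}/\lambda^2$ otherwise.

\begin{lem}\label{exp}
On the residue polydisc of any point at which the nodes are distinct modulo $p$, one has $F=F^0+\lambda F^1+\cdots$, a power series with coefficients in $W$. On an edge, $F^0_{ab}=t^+_{ab}+t^-_{ab}$. On any other cell, $F^0_{bc}$ is the sum of the $(b,c)$ entries of the handle matrices (extended skew-symmetrically) and of a term independent of the handles. When $t^+=-t^-=t$, this term is
\begin{equation}\label{M}
M(b,c)=\sum_{\mathrm{hubs}}\ \sum_{\mathrm{necks}\ i\neq i'}\frac{u_i(b)\,u_{i'}(c)}{z_{i'}-z_i}\ -\sum_{a\text{ adjacent to }b,c}T_a(b,c).
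\end{equation}
Here $T_a$ is the function $T$ on $E_a$ for the weighted pairs $(q^\pm_{ab},t_{ab})$.
\end{lem}

\begin{proof}
Formula (\ref{A}) expresses $A_{bc}$ as a sum over walks from $E_b$ to $E_c$. Crossing a node contributes $\pm s^{2k+1}$ for some $k\geq0$, and passing through a component contributes an entry of $S$. Legs and necks have odd order in $\eps$ and join the line of an edge to a component of another kind. Handles have even order and join two lines of edges. So every walk has even order.

A walk of order $2$ runs along an edge $\{b,c\}$ and has weight $\eps^2t^\pm_{bc}$. If $b,c$ are not adjacent, a walk of order $4$ starts and ends with a leg. In between it crosses one handle, passes through a hub, or passes through a common neighbour. The walks from the terminals to a point $y$ of an adjacent line have weight $\eps\pi(y)$, and the stated terms follow.
\end{proof}

In Case II let $\sigma$ map $E_a$ to $E_{\sigma a}$ by $P\mapsto-P$, and each hub to itself by $z\mapsto-z$. It maps the lines $D^\pm$ of an edge to the lines $D^\pm$ of the mirror edge, except that it exchanges the two lines of an edge between fixed terminals. Lift $\sigma$ to $\theta$ with square $-1$, by $e_a\mapsto\sqrt{-1}\,e_{\sigma a}$ and, on the hubs, $\sqrt{dz}\mapsto-\sqrt{-1}\sqrt{dz}$. The kernel is invariant under this lift.

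Transporting the gluing data gives an involution of the parameter space. It moves each parameter to the mirror position, and changes the signs of $q$, $t^\pm$, $z$ and of the handle matrices. By (\ref{A}),
\begin{equation}\label{equiv}
F_{\sigma b,\sigma c}\circ\sigma=-F_{bc}.
\end{equation}
Hence \emph{on the invariant locus $F_{bc}$ vanishes identically when $b$ and $c$ are both fixed}. On that locus it suffices to solve one equation for each remaining orbit of cells.

The variables $\alpha,\beta,q,t,z,u$ of (\ref{M}) form the \emph{skeleton}. Its tangent space contains the following independent \emph{trivial} vectors:
\begin{itemize}
\item the translation of each $E_a$;
\item three M\"obius fields $\xi$ on each hub, acting by $\dot z=\xi(z)$ and $\dot u=\frac12\xi'(z)u$;
\item the \emph{gauge} of each terminal $a$, which is the scaling at $a$ together with $u(a)\mapsto\kappa u(a)$;
\item the \emph{global scaling}, which scales all the $E_a$ and multiplies each $t$ once by $\kappa$.
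\end{itemize}
A gauge multiplies one row and one column of $M$ by $\kappa$. The others do not change $M$. Let $K$ be the quotient of the tangent space by the trivial vectors. At an invariant point write $K=K_+\oplus K_-$ for the eigenspaces of $\sigma$, and put $P=\dim K_+$.

Let $|G|$, $\nu$ and $N$ be the numbers of edges, necks and handles. The sewn curve has genus $g'=2|G|+\nu+N-j$, and
\begin{equation}\label{count}
\dim K=5|G|+3\nu-3j-4,\qquad 3g'-3=|G|+3N+\dim K+1.
\end{equation}
In Case II let $|G_0|$ be the number of edges between fixed terminals. The trace of $\sigma$ is $2e+|G_0|$ on the tangent space, and $-e-(j+1)+e+1$ on the trivial vectors. Therefore
\begin{equation}\label{trace}
2P=\dim K+2e+|G_0|+j.
\end{equation}

\subsection{Determining the skeleton}

A \emph{square} is a product $\{b,b'\}\times\{c,c'\}$ of two edges, with four open cells and with terminals in four distinct orbits. Once a corner $(b,c)$ is marked, its \emph{cross-ratio} is
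$$f=\frac{M(b,c')\,M(b',c)}{M(b,c)\,M(b',c')}.$$
The differential $df$ is a linear form on $K$. Call a cell of two ordinary terminals \emph{plain} if only the main hub contributes to it, so that $M(b,c)=u_bu_c/(z_c-z_b)$. For four plain cells, $f$ is a cross-ratio of four points of the main hub.

\begin{lem}\label{squares}
There are marked squares $Q_1,\dots,Q_P,Q_*$ with the following properties.
\begin{itemize}
\item[(a)] At the generic invariant point in characteristic $p$ with all $E_a=E$, the forms $df_{Q_1},\dots,df_{Q_P}$ are a basis of $K_+^\vee$. Together with $df_{Q_*}$ they span $K_-^\vee$.
\item[(b)] The squares and their mirror images are pairwise disjoint, and each board meets $O(1)$ of them.
\item[(c)] Each marked corner is plain. So are all cells of ordinary terminals in its board, outside $O(1)$ other rows and columns.
\end{itemize}
\end{lem}

\begin{proof}
We first describe where the squares lie. Let $a$ be an upper or fixed terminal, $c$ the end of a non-spare own link of $a$, and $y$ another neighbour of $a$. Let $y^*\neq a$ be the end of a spare link of $y$, and $c'\neq c$ an ordinary terminal in the block of $c$. Put
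$$Q(a;y,c)=\{y^*,y\}\times\{c',c\},\qquad\text{with corner }(y^*,c').$$
If $\{a,y\}$ is a link, we take $c$ in the core of $a$; a pair of core links is used in one order only. Otherwise we take $c$ among three own links, neither core nor spare, which are set aside for $y$ alone. There are enough own links for this.

The square lies on two pairs of vertices of $\Lambda$, each joined by a short path. By (\ref{short}) its cells are open, no small hub contributes to them, and the only term $T$ which occurs is $T_a(y,c)$, in the cell $(y,c)$. No term $T$ occurs in the board of the corner. Each of the two short paths determines the orbits of $a,y,c$, so the squares of this type used below are disjoint.

Steps 1, 2 and 5 use squares on remote pairs, a new pair for each square. Apart from the first half of Step 1, each block needs $O(D)$ such pairs. Reserve them greedily, so that each vertex lies in $O(D)=o(k)$ reserved pairs.

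Let $v$ be a tangent vector with $\sigma v=\pm v$, killed by the forms chosen so far. Each step shows that $v$ vanishes on further variables, after subtracting trivial vectors. Except for $df_{Q_*}$, the forms chosen in a step are independent on the invariant vectors left by the earlier steps. This will prove (a). We use two remarks.
\begin{itemize}
\item[(i)] If a set of variables is disjoint from its mirror image, then forms in these variables have the same linear relations on both eigenspaces.
\item[(ii)] If a family of forms on a space $U$ depends rationally on new parameters and no nonzero vector is killed identically, then $\dim U$ members with independent generic parameters are a basis of $U^\vee$.
\end{itemize}

\emph{Step 1: the points $z_b$ of upper ordinary terminals.} Pick two such terminals in each upper block $B$. Let $\gamma_B$ be a binary quadratic form of discriminant $1$ vanishing at their two points. The cross-ratio of two such pairs is equivalent to the polarized discriminant $\langle\gamma_B,\gamma_{B'}\rangle$.

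The unreserved remote pairs form a graph of minimum degree $k-o(k)$. List two adjacent vertices, then their common neighbours, then the rest. Every vertex after the second has two earlier neighbours. Use the squares on the resulting $2k-3$ pairs. On the first three vectors $\gamma_B$, the vector $v$ is an infinitesimal rotation, that is, a M\"obius field. Each later $\gamma_B$ follows the same rotation, because its products with itself and with two earlier vectors are stationary. For every other $z_b$ use one square whose three other terminals are among those picked. Keep an independent subfamily with the same span, and apply (i).

\emph{Step 2 (Case II).} Now $v$ is a M\"obius field $\xi$ on the upper ordinary points, and a M\"obius field $\xi+\chi$ on their mirror images. The polynomial $\chi$, of degree at most $2$, is even if $\sigma v=v$ and odd if $\sigma v=-v$. A plain square $\{b,b'\}\times\{c,\sigma c'\}$, with $b,b',c,c'$ upper and corner $(b,c)$, gives $\chi(-z_{c'})=0$. Two such squares give $\chi=0$, and they are independent on even polynomials.

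In both cases, after subtracting a M\"obius field and gauges, $z_b$ and $u_b$ are stationary for all ordinary $b$.

\emph{Step 3: edges between upper ordinary terminals.} For each upper ordinary $a$, use $Q(a;y,c)$ for all pairs of core links, and three squares $Q(a;y,c)$ for every other upper ordinary neighbour $y$. They say that the corresponding $T_a(y,c)$ are stationary. By Lemma \ref{ell} and (ii), on these data at $a$ the vector $v$ is a translation plus $\kappa_a$ times the scaling. Adjacent terminals share a variable $t$, and this part of $G$ is connected, so all $\kappa_a$ equal one number $\kappa$. Keep an independent subfamily and apply (i). If $v$ is invariant, the global scaling removes $\kappa$. In Case I let $Q_*$ be a plain square on one more remote pair.

In Case II choose an edge $\{x,\sigma y\}$, with $x,y$ ordinary in one upper block. Use three squares $Q(x;\sigma y,c)$ and three squares $Q(y;\sigma x,c)$, and call the last of them $Q_*$. On invariant vectors the first five forms are a basis for the five new variables. For anti-invariant $v$, the six forms give $\dot t/t=\kappa$ on both $\{x,\sigma y\}$ and $\{y,\sigma x\}$. These are mirror edges, so $\kappa=0$, and the new variables are stationary.

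\emph{Step 4: a fixed terminal $a$.} Use $570$ squares on pairs of core links, as in Lemma \ref{ell}(a). On the core, $v$ is then a translation plus a scaling. If $v$ is anti-invariant, then $\dot\alpha_a=\dot\beta_a=0$, so the scaling is zero, and the mirror links undergo the same translation. If $v$ is invariant, the gauge of $a$ removes the scaling, and the mirror links undergo the opposite translation. One more square $Q(a;\sigma c_2,c_1)$, with $c_1,c_2$ in the core, kills this translation. So the core data at $a$ are stationary.

Let $x$ be the end of a core link of $a$, and put $h_a(z)=\sum_i u_i(a)/(z-z_i)$, summed over the necks of the main hub. Consider the positions $z_i$ and weights $u_i(a)$ of the two necks at $a$, and the points $q^\pm_{xa}$ with their mirror images. Both eigenspaces of these variables have dimension $4$. If $Q(x;a,c)$ kills $v$ identically in the data of $c$ and $c'$, then
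$$\dot h_a=\mu h_a,\qquad \dot T_x(a,c)=\mu\,T_x(a,c)$$
for a constant $\mu$. Since $t_{xa}$ is stationary, Lemma \ref{ell}(b) gives $\mu=0$ and $\dot q^\pm_{xa}=0$. Then $\dot h_a=0$, so the $z_i$ and $u_i(a)$ are stationary. By (ii), four such squares form a basis on each eigenspace.

\emph{Step 5: an upper centre $o$.} Treat the core by $570$ squares, a translation and the gauge of $o$. All points of the main hub are now stationary. A square $\{b,o\}\times\{c,c'\}$ on a remote pair, with $b,c,c'$ ordinary, says that $\dot h_o/h_o$ has the same value at $z_c$ and $z_{c'}$. By (ii), $O(D)$ independent forms of this kind give $\dot h_o=\mu h_o$. As in Step 4, three squares $Q(x;o,c)$ kill $\mu$ and $\dot q^\pm_{xo}$. Remark (i) applies to this whole step.

\emph{Step 6: the remaining ends of edges.} Treat the remaining orbits of pairs $q^\pm_{ay}$ one at a time, with $a$ upper or fixed, beginning with own links. The new variables are the two points, the weight $t_{ay}$ if it is not yet known, and their mirror images. Their eigenspaces $U_\pm$ have equal dimension, unless $a$ and $y$ are both fixed; in that case the dimensions are $(2,1)$ or $(1,1)$. So $3\geq\dim U_+\geq\dim U_-$. By Lemma \ref{ell}(b) and (ii), $\dim U_+$ squares $Q(a;y,c)$ give a basis of $U_+^\vee$ and span $U_-^\vee$.

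\emph{Step 7: a small hub.} Let its upper necks lie on the edges $\{x_i,y_i\}$ and at the points $z_i$, for $i=1,2,3$. Complete each of the cells
$$(x_1,x_2),\ (x_1,x_3),\ (x_2,x_3),\ (y_1,x_2),\ (y_2,x_3),\ (y_3,x_1),\ (x_1,\sigma x_2),\ (x_1,\sigma x_3)$$
to a square by means of new ordinary terminals, and mark the opposite corner. These squares say that the contribution of the small hub to the eight cells is stationary. The first six conditions are independent, and they say that the upper necks follow a M\"obius field $\xi$. The mirror necks then follow $\xi+\chi$, with $\chi=\chi_0+\chi_1z+\chi_2z^2$ even or odd as in Step 2. The last two conditions read
$$\chi_0+\tfrac12\chi_1(z_1-z_i)-\chi_2z_1z_i=0,\qquad i=2,3.$$
They give $\chi=0$ and are independent on even polynomials.

All variables have now been treated. Properties (b) and (c) follow from the location of the squares.
\end{proof}

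For each of these squares $Q$, with corner $(b,c)$, choose $3\ell$ further plain squares $\{b,b_i\}\times\{c,c_i\}$ in the board of the corner. The terminals $b_i,c_i$ are to be used nowhere else in that board. Let $f_1,\dots,f_{3\ell}$ be their cross-ratios, and put $f_0=f_Q$.

\subsection{Tiles}

The handles will be placed in three kinds of \emph{tiles}. In each kind, the equations $F^0=0$ on the cells of the tile are solved by its handles, and the Jacobian with respect to these handles is square and invertible.

A \emph{rectangle} is the product of an edge with a path $(c,d,x)$ in $G$, with six open cells and with terminals in five distinct orbits. Write the middle column of $M$ as $M_d=\gamma M_c+\gamma'M_x$. The two handles are
$$-M_c\otimes(e_c^*+\gamma e_d^*),\qquad -M_x\otimes(e_x^*+\gamma'e_d^*).$$

A \emph{hook} is a square without its marked corner $(b,c)$. Its handle agrees with $-M$ on the three cells. It therefore contributes $-M(b,c)f$ to the corner.

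In these two kinds, the slope of a handle on an edge $\{a,b\}$ has one of the forms
\begin{equation}\label{slopes}
\frac{M(b,c)}{M(a,c)},\qquad\frac{M(b,c)M(x,d)-M(b,d)M(x,c)}{M(a,c)M(x,d)-M(a,d)M(x,c)},
\end{equation}
and all the cells involved belong to the tile. We attach these handles to the lines $D^+$. On an edge between fixed terminals, the mirror handle then lies on $D^-$.

A \emph{cycle} (Case II) consists of the cyclic cells of a block $\{x_i\}$. Put $M_{ii'}=M(x_i,\sigma x_{i'})$, which is symmetric at invariant points. There is one handle on each $\{x_i,x_{i+1}\}\times\{\sigma x_i,\sigma x_{i+1}\}$, attached to the lines $D^-$. Its off-diagonal entries are forced. Writing its first diagonal entry as $-M_{ii}\xi_i$, the remaining equations become
\begin{equation}\label{cycle}
\xi_{i+1}=1-\frac{\rho_i}{\xi_i},\qquad\rho_i=\frac{M_{i,i+1}M_{i+1,i}}{M_{ii}M_{i+1,i+1}}.
\end{equation}
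At an invariant point the matrices of these handles are symmetric, so each handle is its own mirror image.

\begin{lem}\label{point}
There is an invariant $\F_p$-point of the skeleton, with all $E_a=E$, at which the following conditions hold.
\begin{itemize}
\item[(a)] The legs and necks are distinct, the points $q$ are not $2$-torsion, and all $t$ and all weights are nonzero. The rank statements in the proof of Lemma \ref{squares} hold.
\item[(b)] The entries of $M$ on open and cyclic cells are nonzero. So are its $2\times2$ minors on open cells with terminals in four distinct orbits. Two slopes (\ref{slopes}) on the same edge are distinct if they involve disjoint sets of orbits of cells, and they differ from the slopes of the necks.
\item[(c)] Each system (\ref{cycle}) has a nondegenerate solution with all $\xi_i\in\overline{\F}_p^{\,*}$.
\item[(d)] For each $Q$, the elements $(f_i,1)$, $1\leq i\leq3\ell$, split into three complete families in $\F_p\times\Z/2$.
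\end{itemize}
\end{lem}

\begin{proof}
We first check that (a), (b) and (c) hold generically. For (a) there is nothing new to prove.

For (b), specialize all $t$ and the weights of the small hubs to $0$. For each centre involved, keep just one of its weights, on the neck of an ordinary terminal not otherwise involved. Set the remaining weights equal to $1$. Each orbit of terminals involved now has its own variable $z$. The entry $M(b,c)$ is a function of $z_b,z_c$ with a pole along $z_b=z_c$, and no other orbit of cells has a pole there. So the entries and minors are nonzero.

A slope (\ref{slopes}) has a pole along $z_b=z_c$. A second slope on $\{a,b\}$, formed from other orbits of cells, has none: its numerator is regular there, and its denominator is a nonzero function not involving $z_b$. The slope of a neck can be sent to $0$ or $\infty$ in this specialization. This gives (b).

For (c), consider the cyclic products of the matrices $\left(\begin{smallmatrix}1&-\rho_i\\1&0\end{smallmatrix}\right)$. Suppose that the $\rho_i$, the common discriminant of these products, and their lower left entries are nonzero. Then the composite M\"obius map has two distinct fixed points. Their orbits avoid $\infty$, and hence also $0$, so they give nondegenerate solutions. The discriminant and the lower left entries equal $1$ when all $\rho_i=0$.

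Specialize as before, letting the centre keep the neck of a terminal which is not next to it in the cycle. Then $\rho_i=4z_iz_{i+1}/(z_i+z_{i+1})^2$. Take the points of the ordinary terminals to be distinct powers of a variable $\tau$. Then all $\rho_i$ vanish at $\tau=0$, so (c) holds generically.

Conditions (a)--(c) are thus implied by the nonvanishing of $n^{O(1)}$ nonzero polynomials of degree $n^{O(1)}$ on a product of $n^{O(1)}$ copies of $E$ and of the affine line. We have $|E(\F_p)|\geq p/2$. Applying B\'ezout's theorem one variable at a time, we see that a uniformly random $\F_p$-point fails with probability at most $n^{O(1)}/p$.

For (d), fix distinct values of $z_b,z_c$ and of the $z_{c_i}$. Then $f_i$ is a nonconstant M\"obius function of $z_{b_i}$. So the joint law of the $f_i$ is within $n^{O(1)}/p$ of the uniform law. By Lemma \ref{sums}(a), condition (d) also fails with probability at most $n^{O(1)}/p$. The total is less than $1$.
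\end{proof}

Fix such a point. Suppose that at the corner $(b,c)$ of $Q$ we place the hooks indexed by a set $\Sigma_Q\subset\{0,\dots,3\ell\}$, and no other tile. After solving for their handles, the equation $F^0_{bc}=0$ becomes
$$H_Q=1,\qquad\text{where}\quad H_Q=\sum_{i\in\Sigma_Q}f_i.$$

\begin{lem}\label{pins}
The sets $\Sigma_Q$ can be chosen, with arbitrarily prescribed parities of their sizes, so that the following holds.
\begin{itemize}
\item[(a)] At our point all $H_Q$ equal $1$, and Lemma \ref{squares}(a) holds with $dH_Q$ in place of $df_Q$.
\item[(b)] Choose $P$ coordinates on the invariant locus of the skeleton for which the Jacobian of $H_{Q_1},\dots,H_{Q_P}$ is invertible, and freeze the others at lifts to $W$. Then $\Sigma_{Q_*}$ can be chosen so that $H_{Q_*}\neq1$ at the unique lift of our point satisfying $H_{Q_1}=\dots=H_{Q_P}=1$.
\end{itemize}
\end{lem}

\begin{proof}
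Call a set admissible if it has the prescribed parity and gives $H_Q=1$ in $\F_p$. We claim that $df_Q$ lies in the span of the admissible forms $dH_Q$. Suppose that all of these kill a vector $v$. Lemma \ref{sums}(b) gives a homomorphism $\psi:\F_p\times\Z/2\to\F_p$ with $df_i(v)=\psi(f_i,1)$, which vanishes on an element with first coordinate $1$. So $\psi=0$ and $df_0(v)=0$, as claimed.

For the squares of Step 1, all the $df_i$ lie in the space of forms in the upper ordinary $z_b$ which kill the M\"obius fields. The $df_Q$ are a basis of this space. By the claim and the multilinearity of the determinant, some admissible choices make the $dH_Q$ a basis too.

For every other square take an admissible set containing $0$; one exists by completeness. For the squares of Step 2, $dH_Q-df_Q$ is a combination of the forms of Step 1. For later squares, it is on each eigenspace a combination of the forms of Steps 1 and 2. So the ranks are unchanged, which proves (a).

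Suppose that every admissible set for $Q_*$ containing $0$ gave $H_{Q_*}=1$ at the lift. By Lemma \ref{sums}(b), the values of $f_1,\dots,f_{3\ell}$ at the lift would lie in the image of a homomorphism $\F_p\times\Z/2\to W$. Such a homomorphism is zero, whereas these values are units.
\end{proof}

If $\delta_0=2$ in Case I, discard $Q_P$ and $Q_*$. The corners of the remaining squares are called \emph{pins}. Counting mirror images, the number of pins is $P+1-\delta_0$ in Case I and $2(P+1)$ in Case II.

Let $N_1$ be the number of cells which are not edges, pins or pairs of fixed terminals. By (\ref{ej}) and (\ref{trace}),
\begin{equation}\label{cells}
|G|+N_1+\dim K+1=\binom n2+\begin{cases}\delta_0&\text{in Case I,}\\ \delta&\text{in Case II.}\end{cases}
\end{equation}
The right-hand side is divisible by $3$, and so is $|G|+\dim K+1$ by (\ref{count}). Hence $3$ divides $N_1$. Place the cycles and the chosen hooks. Prescribe the parities in Lemma \ref{pins} so that the number of orbits of cells still to be covered is even. It is then divisible by $6$.

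\begin{lem}\label{cover}
The remaining cells can be partitioned invariantly into rectangles. This stays true if $O(1)$ disjoint orbits of rectangles are placed beforehand.
\end{lem}

\begin{proof}
The remaining cells lie in boards, and each board has $O(\ell)=o(m)$ unavailable cells. Suppose that two boards have the form $R\times R'$ and $R\times R''$, and that $\{x,y\}$ is an edge with $x\in R'$ and $y\in R''$. A rectangle with columns $x,y$ takes $3$ cells from each board. A rectangle with columns $x',x,y$, where $x'\in R'$, takes $4$ cells from the first board and $2$ from the second. So at most three rectangles make the number of uncovered cells of either board divisible by $6$.

Join boards whose indices differ by one in a single place, using the chain links. Join $B_i\times B_{i'}$ to $B_i\times\sigma B_{i'}$, using an edge between $B_{i'}$ and $\sigma B_{i'}$. For each fixed block $F$, take two blocks $B_i,B_{i'}$ linked to $F$, and join $B_i\times F$ to $B_i\times B_{i'}$. By (\ref{short}), different $F$ give different pairs $\{i,i'\}$. We get a connected graph of bounded degree on the boards.

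Correct the boards along a spanning tree, from the leaves to the root. The root is then correct automatically. Each board has lost $O(1)$ further cells and has a side of even size, so Lemma \ref{tile} applies. Its product sets are rectangles, because the sides of a board are cliques.
\end{proof}

\subsection{Lifting}

\begin{proof}[Proof of Theorem \ref{main}]
Take a partition as in Lemma \ref{cover}. There are $N=N_1/3$ handles. By (\ref{count}) and (\ref{cells}), $g'=g$ in Case II and $g'=g-(\delta-\delta_0)/3$ in Case I. In Case I add $g-g'$ nodes with $s=\eps^4$, each joining two new $W$-points of the main hub. Walks through them have order at least $8$, so $F^0$ and $F^1$ do not change. The genus is now $g$.

By Lemmas \ref{point} and \ref{pins} we have an invariant solution of $F^0=0$ over $\overline{\F}_p$ at which the nodes are distinct. The equations on the edges and on the tiles can be solved, with invertible Jacobian, for the $|G|+3N$ variables given by $t^++t^-$ and by the handles. After this elimination, the pins give the equations $H_Q=1$ and their mirror images.

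If $\delta_0=2$ in Case I, then $dF^0$ is surjective modulo $p$. Hensel's lemma gives a solution of $F=0$ with $\lambda=p$, at which $dF$ is surjective, and Proposition \ref{sew} concludes.

In the other cases restrict to the invariant locus, and freeze coordinates as in Lemma \ref{pins}(b). Keep one equation for each orbit of cells, omitting the pairs of fixed terminals. Counting $\lambda$ as an unknown, the system is square. Modulo $p$, the rows of $dF^0$ satisfy exactly one linear relation $\phi$, up to a scalar. Its coefficient $\phi_{bc}$ at the corner $(b,c)$ of $Q_*$ is nonzero. Its coefficients on the cells of a rectangle vanish, because the handles of that rectangle occur in no other equation of $F^0$. The full Jacobian is invertible modulo $p$ if and only if $\phi(F^1)\neq0$. We now arrange this.

Choose $b',b''$ in the block of $b$ and $c',c''$ in the block of $c$, not used by any square in the board of $(b,c)$. The eight cells of $\{b,b',b''\}\times\{c,c',c''\}$ other than $(b,c)$ then lie in rectangles. Choose terminals $x_1,\dots,x_4$ in an upper block belonging to a third vertex of $\Lambda$. We require that $x_1,x_2$ are not consecutive in its cycle, and that the cells joining the $x_i$ to the six terminals above are still uncovered. Before applying Lemma \ref{cover}, place the rectangle $\{x_1,x_2\}\times(b,b',b'')$, and two rectangles covering $\{x_1,\dots,x_4\}\times(c,c',c'')$. We keep two choices open:
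\begin{itemize}
\item[(1)] the handle on $\{x_1,x_2\}\times\{b,b'\}$ is attached to the line $D^+$ or to the line $D^-$ of $\{x_1,x_2\}$;
\item[(2)] the last two rectangles have rows $\{x_1,x_2\},\{x_3,x_4\}$ or rows $\{x_1,x_3\},\{x_2,x_4\}$.
\end{itemize}
In all four configurations the nodes are distinct and $\phi$ is the same.

A term of $F^1$ can depend on both choices only if its walk crosses a handle from (1) and a handle from (2). Such a walk has order at most $6$, so it consists of a leg, the two handles and a leg. The two handles must therefore share a line. This happens only when the first alternative is taken in both (1) and (2). Up to mirror images, these walks then contribute only to the cells $\{b,b'\}\times\{c,c',c''\}$. Exactly one of them contributes to $(b,c)$, and its coefficient is a unit. So the alternating sum of the four values of $\phi(F^1)$ is a nonzero multiple of $\phi_{bc}$. We choose a configuration with $\phi(F^1)\neq0$.

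Hensel's lemma now gives a solution over $W$ with $\lambda\in pW$. If $\lambda$ were zero, this solution would satisfy $F^0=0$. Then $H_Q=1$ for all $Q$, contrary to Lemma \ref{pins}(b). So $\lambda\neq0$, and $\eps=\sqrt\lambda$ defines a smooth spin curve $[C,L]$ of genus $g$. By (\ref{equiv}) all entries of $A$ vanish, so $h^0(L)=n$.

It remains to bound the rank of $dA$ at this point, with respect to all parameters, invariant or not. This rank equals that of $dF$, which is at least the rank of $dF$ modulo $p$. In Case I it is $\binom n2$, so $\Psi_L$ is injective by Proposition \ref{sew}.

In Case II the edges and tiles contribute $|G|+3N$ to the rank. By (\ref{equiv}), what remains splits into two eigenspaces. On the invariant one, which includes $\lambda$, the pins have rank $P+1$ by the above. On the anti-invariant one they have rank $\dim K_-$ by Lemma \ref{pins}(a). By (\ref{count}) the total is
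$$|G|+3N+\dim K+1=3g-3,$$
so $\Psi_L$ is surjective by Proposition \ref{sew}.
\end{proof}

\end{document}
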